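\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{corollary}{{\bf Corollary}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{remark}{{\bf Remark}}

\begin{document}

\noindent{\bf CONTACT LIE GROUPS AND THE CARTAN 3-FORM}
\vskip 4truemm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}{\footnotesize
A theorem of Diatta states that a Lie group carrying both a left invariant contact form and a bi-invariant semi-Riemannian metric is locally isomorphic to $SL(2,\mathbb R)$ or $SU(2)$. We prove it in a few lines of exterior calculus. If $\eta$ is the contact form, $\Omega$ the Cartan $3$-form and $2n+1$ the dimension, then $(d\eta)^{n-1}\wedge\Omega$ is a volume form. For $n\geq 2$ it has a left invariant primitive, which unimodularity forbids. No structure theory of Lie algebras is used, and the semi-simple case, due to Boothby and Wang, comes out as a corollary. We also give a short proof of Diatta's contactization criterion.\footnote{{\it Mathematics Subject Classification} (2020): 53D10, 53C50, 17B56.\\
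{\it Key words and phrases}: Contact Lie group, bi-invariant metric, Cartan $3$-form.}}
\end{abstract}

\section{\bf Introduction-Summary}

Let $n\geq 1$. A $1$-form $\nu$ on a manifold of dimension $2n+1$ is called contact when $(d\nu)^n\wedge\nu$ has no zero. By the work of Gromov {\bf\cite{Gromov}}, connected non-compact Lie groups of odd dimension always carry such forms. Asking for a left invariant one is much more restrictive, and the groups which have one are called contact Lie groups.

Boothby and Wang (Theorem 5 of {\bf\cite{BW}}) found that, locally, $SL(2,\mathbb R)$ and $SU(2)$ are the only semi-simple examples. Diatta (Theorem 3 of {\bf\cite{D1}}, see also {\bf\cite{D2}}) reached the same conclusion for all groups with a bi-invariant metric of any signature. His proof has three stages. He shows that the Lie algebra equals its derived ideal. He then eliminates the solvable radical, using the Levi decomposition and a lemma of Medina and Revoy {\bf\cite{MR}}. Finally he invokes the theorem of Boothby and Wang.

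The compact case is treated separately by Iglesias and Marrero (Appendix B of {\bf\cite{IM}}). More recently, Garrone {\bf\cite{Garrone}} has studied contact Lie algebras through the Jordan-Chevalley decomposition of $ad_\xi$, where $\xi$ is the Reeb vector. He shows that only $sl(2,\mathbb R)$ and $su(2)$ occur when the semi-simple part of $ad_\xi$ has a $1$-dimensional kernel. Together with Lemma 4 of {\bf\cite{D1}}, this gives another route to Diatta's theorem.

In Section {\bf\ref{biinvariant}} we prove that theorem (Theorem {\bf\ref{main}}) without any of these results. There is no Levi decomposition, Cartan subalgebra, eigenspace decomposition or complexification, and semi-simple algebras need no separate treatment. The proof consists of two one-line computations with a single form of top degree.

The ingredients, gathered in Lemma {\bf\ref{classical}}, are classical {\bf\cite{CE}}, {\bf\cite{Koszul}}, and we include their proofs. So is the device of contradicting unimodularity with an exact volume form, which is the usual reason why an exact symplectic Lie algebra is never unimodular. The closest argument known to us is in Subsection 2.3 of {\bf\cite{Garrone}}. There a closed $1$-form is multiplied by $\eta\wedge(d\eta)^{n-1}$, to show that the Reeb vector of a unimodular contact Lie algebra lies in the derived ideal. Our contribution is to observe that the Cartan $3$-form can play such a role, and that it determines the dimension.

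Section {\bf\ref{construction}} is independent of Section {\bf\ref{biinvariant}}. It gives a short proof of the criterion on which the constructions of {\bf\cite{D1}} are based (Theorem {\bf\ref{contactization}}).

\vskip 2truemm
\noindent
{\bf Some preliminaries and notations.}
Lie algebras are real and finite dimensional. We identify left invariant forms on a Lie group $G$ with alternating forms on its Lie algebra $\mathcal G$, and write $\partial$ for the exterior differential. Thus $\partial\eta(y,z)=-\eta([y,z])$ for $\eta\in\mathcal G^*$. The operator $\partial$ and the contractions $i_y$, $y\in\mathcal G$, are antiderivations of square zero. They satisfy Cartan's formula $L_y=i_y\partial+\partial i_y$, where
\[
(L_y\beta)(z_1,\dots,z_p)=-\sum_{k=1}^p\beta(z_1,\dots,[y,z_k],\dots,z_p).
\]
A left invariant contact structure on $G$ is the kernel of some $\eta\in\mathcal G^*$ with $(\partial\eta)^n\wedge\eta\neq0$, where $\dim\mathcal G=2n+1\geq3$.

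The value at the unit of a bi-invariant Riemannian or semi-Riemannian metric is an $Ad$-invariant non-degenerate symmetric bilinear form $b$ on $\mathcal G$. Hence every $ad_y$ belongs to the Lie algebra $so(\mathcal G,b)$ of $b$-skew endomorphisms, that is,
\begin{equation}\label{invariance}
b([y,z],w)=b(y,[z,w]),\qquad y,z,w\in\mathcal G.
\end{equation}
Such a pair $(\mathcal G,b)$ is called an orthogonal Lie algebra. We denote by $\theta:\mathcal G\to\mathcal G^*$ the isomorphism $\theta(y):=b(y,\cdot)$. The Cartan $3$-form, with a sign chosen for convenience, is
\[
\Omega(y,z,w):=-b(y,[z,w]).
\]
It is alternating by (\ref{invariance}), and its definition can be read as
\begin{equation}\label{cartan}
i_y\Omega=\partial\,\theta(y),\qquad y\in\mathcal G.
\end{equation}

\section{\bf Contact forms in the presence of a bi-invariant metric}\label{biinvariant}

\begin{theorem}[Diatta]\label{main}
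If a Lie group $G$ carries a left invariant contact structure and a bi-invariant Riemannian or semi-Riemannian metric, then it is locally isomorphic to $SL(2,\mathbb R)$ or to $SU(2)$.
\end{theorem}

No compatibility between the two structures is assumed. Taking the Killing form as the metric, we recover the earlier result.

\begin{corollary}[Boothby-Wang]
A semi-simple contact Lie group is locally isomorphic to $SL(2,\mathbb R)$ or to $SU(2)$.
\end{corollary}

The proof of Theorem {\bf\ref{main}} needs two standard facts.

\begin{lemma}\label{classical}
In an orthogonal Lie algebra $(\mathcal G,b)$ of dimension $m$,

{\rm(a)} the Cartan $3$-form $\Omega$ is closed;

{\rm(b)} every form of degree $m-1$ is closed.
\end{lemma}

\begin{proof}
(a) As $ad_y$ is a $b$-skew derivation, $L_y\Omega=0$. By (\ref{cartan}), we get $i_y\partial\Omega=L_y\Omega-\partial\partial\,\theta(y)=0$ for every $y$.

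(b) Fix a nonzero $m$-form $\mu$. Every $(m-1)$-form is $i_y\mu$ for some $y$, and $\partial i_y\mu=L_y\mu=-\mathrm{trace}(ad_y)\,\mu$. The trace vanishes because $ad_y$ is skew for the non-degenerate form $b$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.}
Let $\dim\mathcal G=2n+1$, let $\eta=\theta(x)$ be the contact form, and set $\omega:=\partial\eta$. By (\ref{cartan}) we have $i_x\Omega=\omega$, hence also $i_x\omega=0$. Therefore
\begin{equation}\label{nonzero}
i_x(\omega^{n-1}\wedge\Omega)=\omega^n\neq0,
\end{equation}
and $\omega^{n-1}\wedge\Omega$ is not zero. If $n\geq2$, then, since $\omega$ and $\Omega$ are closed,
\begin{equation}\label{exact}
\omega^{n-1}\wedge\Omega=\partial(\eta\wedge\omega^{n-2}\wedge\Omega).
\end{equation}
The form in parentheses has degree $2n$, so the right-hand side vanishes by Lemma {\bf\ref{classical}} (b). This is a contradiction. Hence $n=1$.

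Now (\ref{nonzero}) says that $\Omega$ is a volume form on the $3$-dimensional space $\mathcal G$. If $ad_y=0$, then $i_y\Omega=0$ by (\ref{invariance}), so $y=0$. The homomorphism $ad:\mathcal G\to so(\mathcal G,b)$ is thus injective, and it is bijective as both sides have dimension $3$. So $\mathcal G$ is $so(3)\cong su(2)$ if $b$ is definite, and $so(2,1)\cong sl(2,\mathbb R)$ otherwise. \qed

\begin{remark}
{\bf 1.} Of the contact condition, only $(\partial\eta)^n\neq0$ was used. By (\ref{invariance}), the radical of $\partial\,\theta(x)$ is the centraliser of $x$. So the same proof shows that $so(3)$ and $sl(2,\mathbb R)$ are the only orthogonal Lie algebras of dimension $>1$ in which some element, isotropic or not, has a $1$-dimensional centraliser.
\newline\noindent
{\bf 2.} Over any field of characteristic zero, the argument applies unchanged and gives $\dim\mathcal G=3$ and $\mathcal G\cong so(\mathcal G,b)$.
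\end{remark}

\section{\bf Contactization of exact symplectic Lie algebras}\label{construction}

Let $(\mathcal H,\omega=\partial\alpha)$ be an exact symplectic Lie algebra of dimension $2n$, and define $x_o\in\mathcal H$ by $\omega(x_o,\cdot)=\alpha$. Consider any Lie algebra $\mathcal G=\mathcal H\oplus\mathbb Re_o$ in which $\mathcal H$ is a subalgebra. Its remaining brackets have the form
\[
[y,e_o]=\psi(y)+f(y)e_o,\qquad y\in\mathcal H,
\]
with $\psi\in End(\mathcal H)$ and $f\in\mathcal H^*$. For $s\in\mathbb R$, let $\eta_s\in\mathcal G^*$ be the extension of $\alpha$ with $\eta_s(e_o)=s$. The following is Theorem 1 of {\bf\cite{D1}}.

\begin{theorem}[Diatta]\label{contactization}
The form $\eta_s$ is a contact form on $\mathcal G$ if and only if
\[
\omega(x_o,\psi(x_o))+s(1+f(x_o))\neq0.
\]
\end{theorem}

The proof in {\bf\cite{D1}} expands $(\partial\eta_s)^n\wedge\eta_s$ along a symplectic splitting of $\mathcal H$. We evaluate $\eta_s$ on the radical of $\partial\eta_s$ instead. This test for the contact condition is well known (see e.g. {\bf\cite{CR}}), and pairing with $x_o$ gives the required value at once.

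\vskip 2truemm
\noindent
{\bf Proof of Theorem \ref{contactization}.}
The form $\sigma:=\partial\eta_s$ restricts to the non-degenerate form $\omega$ on $\mathcal H$. So $\sigma^n\neq0$, and some vector $v=e_o+h$, with $h\in\mathcal H$, is $\sigma$-orthogonal to $\mathcal H$. As $\sigma(v,v)=0$, we have $i_v\sigma=0$, whence $i_v(\sigma^n\wedge\eta_s)=\eta_s(v)\,\sigma^n$. Thus $\eta_s$ is contact exactly when $\eta_s(v)\neq0$. Now
\[
0=\sigma(x_o,v)=-\eta_s([x_o,e_o])+\alpha(h),
\]
so that
\[
\eta_s(v)=s+\alpha(h)=s+\eta_s([x_o,e_o])=\omega(x_o,\psi(x_o))+s(1+f(x_o)).
\]
\qed

\end{document}
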